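# A Littlewood–Richardson filtration for cyclotomic Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathas proved that a Specht module for a Hecke algebra of type $G(\ell,1,n)$ has an explicit Specht filtration after induction to type $G(\ell,1,n+1)$. We extend this to induction from, and restriction to, every standard parabolic subalgebra, over any commutative ring and for all parameters. The multiplicities are Littlewood–Richardson numbers, and all the filtrations come from one explicit basis. We also prove bimodule extensions of the graded induction theorem of Hu and Mathas and of Wada's theorem for cyclotomic $q$-Schur algebras.

## 1. Introduction

Let $R\neq0$ be a commutative ring, $q\in R^\times$ and $Q_1,\dots,Q_\ell\in R$. The algebra $H_N$ is generated by $T_1,\dots,T_{N-1}$ and commuting elements $L_1,\dots,L_N$, subject to the braid relations and

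$$(T_i-q)(T_i+1)=0,\qquad qL_{i+1}=T_iL_iT_i+\delta T_i,$$
$$T_iL_j=L_jT_i\quad(j\ne i,i+1),\qquad \prod_{c=1}^\ell(L_1-Q_c)=0.$$

Either $\delta=0$ (the Ariki–Koike algebra) or $\delta=q=1$ (the degenerate algebra). Let $\Lambda_N$ be the set of $\ell$-multipartitions of $N$, ordered by dominance $\trianglerighteq$. For $\lambda\in\Lambda_N$, let $S(\lambda)$ be the right Specht module of [DJM, M1], and let $S^L(\lambda)$ be its left-handed version.

A decomposition $N=n+d_1+\dots+d_k$, with $n\ge0$, determines the **parabolic subalgebra**

$$P=H_n\otimes A_1\otimes\dots\otimes A_k\subseteq H_N .$$

Here $A_j$ is the Iwahori–Hecke algebra $\mathcal H(\mathfrak S_{d_j})$ on the $j$-th block of positions after $n$. The Specht modules of $P$ are

$$S(\pi)=S(\mu)\otimes S(\nu^1)\otimes\dots\otimes S(\nu^k),\qquad \pi=(\mu;\nu^1,\dots,\nu^k),\quad \mu\in\Lambda_n,\ \nu^j\vdash d_j .$$

Let $\Pi$ be the set of these labels, ordered by dominance in each entry. Writing $\mathsf s$ for Schur functions, put

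$$c^\lambda_\pi=\Big\langle\prod_{c=1}^\ell \mathsf s_{\lambda^{(c)}/\mu^{(c)}},\ \mathsf s_{\nu^1}\cdots \mathsf s_{\nu^k}\Big\rangle .$$

**Theorem A.** *Enumerate $\Lambda_N=\{\lambda_1,\lambda_2,\dots\}$ and $\Pi=\{\pi_1,\pi_2,\dots\}$ in any way that puts more dominant labels first.*

1. *The module $S(\pi)\otimes_PH_N$ has a filtration $0=I_0\subseteq I_1\subseteq\cdots$ with $I_j/I_{j-1}\cong S(\lambda_j)^{\oplus c_\pi^{\lambda_j}}$.*
2. *The restriction of $S(\lambda)$ to $P$ has a filtration $0=I'_0\subseteq I'_1\subseteq\cdots$ with $I'_j/I'_{j-1}\cong S(\pi_j)^{\oplus c^\lambda_{\pi_j}}$.*
3. *The $(P,H_N)$-bimodule $H_N$ has a filtration with layers $(S^L(\pi)\otimes_RS(\lambda))^{\oplus c^\lambda_\pi}$, one for each pair $(\pi,\lambda)$.*

*All these filtrations are spanned by (images of) subsets of the explicit basis in Theorem 7.*

The main theorem of [M1] is the case $k=d_1=1$ of part 1.

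For an example with multiplicity, take $\ell=3$, $n=0$, $k=1$ and $\nu^1=(2,1)$. The induced module has rank $54$. It has three Specht factors of rank $2$, twelve of rank $3$, and the rank $6$ factor $S((1),(1),(1))$ twice.

### Previous results

- **One node.** Hu and Mathas [HM2] proved the graded version of [M1]. Evseev and Mathas [EM] treat graded branching in types $A$ and $C$. For restriction see [M2]. Wada [W] proved the one-node rules for cyclotomic $q$-Schur algebras.
- **Several nodes.** Song and Wang [SW] obtained Pieri-type filtrations for cyclotomic $q$-web algebras. Muth [Mu] and Bowman, Enyang and Goodman [BEG] filter restricted cell modules by products of a cell module and a skew module.
- **Levels one and two.** James and Peel [JP] proved the Littlewood–Richardson filtrations for symmetric groups. For Hecke algebras of types $A$ and $B$, such filtrations can be derived from Kazhdan–Lusztig cells; see [G, GIP].
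- **Complex coefficients.** Shan [Sh] showed that parabolic induction and restriction preserve standard filtrations in category $\mathcal O$ of a rational Cherednik algebra. This gives Specht filtrations over $\mathbb C$ whenever the KZ functor identifies standard modules with Specht modules.

### What is new

Theorem A holds for every level, ring, choice of parameters and standard parabolic subalgebra, and it gives explicit bases. To my knowledge, even the existence of the filtration in part 1 was not known for general $\nu^j$ when $\ell\ge3$, either integrally or in positive characteristic. It is not a formal consequence of the one-node or Pieri rules, because $S(\nu^j)$ is usually not a direct summand of a permutation module.

Theorem B (§6) extends the graded theorem of [HM2] to any number of nodes, compatibly with the KLR algebra acting on the added strands. Theorem C (§7) lifts Theorem A to cyclotomic $q$-Schur algebras. Theorem A itself is ungraded, since $P$ is not in general a graded subalgebra.

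The proof develops two ideas from [M1]: factorising Murphy elements, and comparing ranks. Related factorisations appear in [EG]. We combine these with two straightening laws that are transposes of each other and move in the same direction in one partial order. The combinatorial symmetry behind this is that of the "pictures" of [JP, Z].

## 2. Notation and standard facts

Write $H=H_N$. Let $*$ be the anti-involution fixing the generators. An *up-set* is an upward closed subset of a poset.

**Words.** Order the alphabet $\mathcal A=\{(c,r):1\le c\le\ell,\ 1\le r\le N\}$ lexicographically. The letter $(c,r)$ stands for row $r$ of component $c$. A multicomposition is a function $\mathcal A\to\mathbb N$, and dominance compares partial sums.

The content $\operatorname{ct}(w)$ of a word $w$ counts its letters, and $w|_j$ denotes its prefix of length $j$. For words of equal length, write $w'\trianglerighteq w$ if $\operatorname{ct}(w'|_j)\trianglerighteq\operatorname{ct}(w|_j)$ for all $j$.

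A word is *standard* if the content of every prefix is a multipartition. Standard words of content $\lambda$ are standard $\lambda$-tableaux: the $j$-th letter is the row containing $j$. Denote their set by $\operatorname{Std}(\lambda)$ and their number by $f^\lambda$.

For a multicomposition $\lambda$, let $t^\lambda$ be the weakly increasing word of content $\lambda$. Permutations act on words by permuting positions. If $\operatorname{ct}(w)=\lambda$, let $\sigma_w$ be the shortest permutation carrying $t^\lambda$ to $w$; it preserves the order of equal letters. Put $\tau_w=T_{\sigma_w}$. Thus $\tau_{t^\lambda}=1$, and $\tau_{w'}=T_i\tau_w$ if $w'$ arises from $w$ by swapping letters $w_i<w_{i+1}$.

**Murphy elements.** Let $\mathfrak S_\lambda$ be the Young subgroup, and put

$$a_c(\lambda)=\sum_{c'<c}|\lambda^{(c')}|,\qquad p_c(i)=\prod_{r\le i}(L_r-Q_c).$$

For $w$ of content $\lambda$, define

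$$x_\lambda=\sum_{\sigma\in\mathfrak S_\lambda}T_\sigma,\quad u_\lambda=\prod_{c=2}^\ell p_c(a_c(\lambda)),\quad m_\lambda=x_\lambda u_\lambda,\quad \xi_w=\tau_wx_\lambda,\quad z_w=\tau_wm_\lambda .$$

Note that $\xi_w$ is the sum of the $T_\sigma$ over all $\sigma$ carrying $t^\lambda$ to $w$.

Let $g$ be a polynomial in the $L_j$, and let $g'$ be obtained by exchanging $L_i$ and $L_{i+1}$. The relations give

$$gT_i=T_ig'+\big((q-1)L_{i+1}+\delta\big)\frac{g-g'}{L_{i+1}-L_i}.\tag{1}$$

In particular, $p_c(i)$ commutes with $T_r$ for $r\ne i$.

We use two basis theorems ([AK, Theorem 3.10], [DJM, Theorem 3.26], and [AMR, §6] in the degenerate case).

- The elements $L_1^{e_1}\cdots L_N^{e_N}T_\sigma$, with $0\le e_i<\ell$ and $\sigma\in\mathfrak S_N$, form a basis of $H$.
- The elements $m_{st}=z_s\tau_t^*$, with $s,t\in\operatorname{Std}(\lambda)$ and $\lambda\in\Lambda_N$, form a cellular basis of $H$.

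For an up-set $\Omega\subseteq\Lambda_N$, let $H^\Omega$ be the ideal spanned by the $m_{st}$ with shape in $\Omega$. We write $H^{\triangleright\lambda}$ and $H^{\trianglerighteq\lambda}$ in the evident sense. By definition,

$$S(\lambda)=(m_\lambda H+H^{\triangleright\lambda})/H^{\triangleright\lambda}.$$

The algebra $\mathcal H(\mathfrak S_d)$ is the case $\ell=1$, where $u_\lambda=1$. A superscript $[j]$ on an element of $\mathcal H(\mathfrak S_{d_j})$ denotes its copy in $A_j$.

The algebra $P$ has the product cellular basis $\tau_{\mathbf s}m_\pi\tau_{\mathbf s'}^*$. Here $m_\pi=m_\mu x^{[1]}_{\nu^1}\cdots x^{[k]}_{\nu^k}$, and $\mathbf s,\mathbf s'$ run over the set $\operatorname{Std}(\pi)$ of tuples of standard words. Define $f^\pi$, $\mathbf t^\pi$ and $P^\Gamma$ accordingly.

**Two counts.** Let $\mu\in\Lambda_n$, and let $\gamma=(\gamma_1,\dots,\gamma_p)$ be a composition of $N-n$. Let $K_{\lambda/\mu,\gamma}$ count the fillings of $\lambda/\mu$ of weight $\gamma$ that are semistandard in each component. Then

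$$\sum_\lambda K_{\lambda/\mu,\gamma}f^\lambda=\frac{\ell^{N-n}N!}{n!\,\gamma_1!\cdots\gamma_p!}\,f^\mu,\tag{2}$$

$$\sum_\pi c_\pi^\lambda f^\pi=f^\lambda.\tag{3}$$

To see (2), put $\mathsf s_\lambda=\prod_c\mathsf s_{\lambda^{(c)}}(Y_c)$ for disjoint sets of variables $Y_c$. Pieri's rule gives

$$\mathsf s_\mu\prod_ih_{\gamma_i}(Y_1\cup\dots\cup Y_\ell)=\sum_\lambda K_{\lambda/\mu,\gamma}\,\mathsf s_\lambda .$$

Now specialise $h_j(Y_c)\mapsto1/j!$, which sends $\mathsf s_\lambda$ to $f^\lambda/|\lambda|!$.

To see (3), use $\sum_{\nu\vdash d}f^\nu\mathsf s_\nu=\mathsf s_1^d$. The left side becomes $\sum_\mu f^\mu K_{\lambda/\mu,(1^{N-n})}=f^\lambda$.

**Lemma 1.** *Let $X\subseteq Y\subseteq Z$ be $R$-modules. If $X$ is a direct summand of $Z$, and $X$ and $Y$ are free of the same finite rank, then $X=Y$.*

*Proof.* The module $X$ is a summand of $Y$, with a finitely generated projective complement of rank zero. ∎

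We will often take for $X$ the span of sums over pairwise disjoint nonempty subsets of a basis of $Z$. Such sums form a basis of a direct summand.

**Lemma 2.** *$H$ is a free left $P$-module of rank $\ell^{N-n}N!/(n!\,d_1!\cdots d_k!)$.*

*Proof.* Let $V$ be the span of the monomials in $L_{n+1},\dots,L_N$ with all exponents less than $\ell$. Put $A=A_1\cdots A_k$. By (1), $VA\subseteq AV$. The first basis theorem gives

$$H=\sum_\sigma H_nVAT_\sigma=\sum_\sigma PVT_\sigma,$$

where $\sigma$ runs over the shortest right coset representatives of $\mathfrak S_n\times\prod_j\mathfrak S_{d_j}$. So a free $P$-module of the stated rank surjects onto $H$. Both have $R$-rank $\ell^NN!$, so the surjection is an isomorphism. ∎

## 3. Factorising Murphy elements

**Lemma 3.** *Let $w=w^0w^1\cdots w^k$ be a concatenation of arbitrary words of lengths $n,d_1,\dots,d_k$. Then*

$$z_w=z_{w^0}\,\xi^{[1]}_{w^1}\cdots\xi^{[k]}_{w^k}\,h,$$

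*where $h\in H$ depends only on the contents of $w^0,\dots,w^k$.*

*Proof.* We first show that

$$\tau_vu_{\operatorname{ct}(v)}\in\tau_{v'}u_{\operatorname{ct}(v')}H\quad\text{whenever $v'$ is a prefix of $v$.}\tag{4}$$

It suffices to treat $v=v'a$ for a letter $a=(c_0,r)$. Let $v'$ have length $j$ and content $\alpha$, and write $a_c=a_c(\alpha)$. Let $b$ be the number of letters $\le a$ in $v'$. Then

$$\tau_v=\tau_{v'}T_jT_{j-1}\cdots T_{b+1},\qquad u_{\operatorname{ct}(v)}=\prod_{c\le c_0}p_c(a_c)\prod_{c>c_0}p_c(a_c+1).$$

If $c\le c_0$, then $a_c\le b$, so $p_c(a_c)$ commutes with $T_j\cdots T_{b+1}$.

If $c>c_0$, then $b\le a_c\le j$. Move $p_c(a_c+1)$ to the left through $T_{a_c}\cdots T_{b+1}$. Write it as $p_c(a_c)(L_{a_c+1}-Q_c)$, and move $p_c(a_c)$ on through $T_j\cdots T_{a_c+1}$. The linear factors left behind commute with all the polynomials being moved.

Thus $T_j\cdots T_{b+1}u_{\operatorname{ct}(v)}\in u_\alpha H$, which proves (4).

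Now put $\alpha^j=\operatorname{ct}(w^j)$, $\lambda=\operatorname{ct}(w)$ and $y=t^{\alpha^0}\cdots t^{\alpha^k}$. Then

$$\tau_w=\tau_{w^0}\tau^{[1]}_{w^1}\cdots\tau^{[k]}_{w^k}\tau_y.$$

Let $G=\mathfrak S_{\alpha^0}\times\dots\times\mathfrak S_{\alpha^k}$. If $(i,i+1)\in G$, then $y_i=y_{i+1}$. Hence $(i,i+1)\sigma_y=\sigma_y(i',i'+1)$ for some $(i',i'+1)\in\mathfrak S_\lambda$. Lengths add, so $T_i\tau_y=\tau_yT_{i'}$.

It follows that $G'=\sigma_y^{-1}G\sigma_y$ is a standard parabolic subgroup of $\mathfrak S_\lambda$, and that $x_G\tau_y=\tau_yx_{G'}$, where $x_G=\sum_{\sigma\in G}T_\sigma$. Write $x_\lambda=x_{G'}D$ with $D\in\mathcal H(\mathfrak S_\lambda)$. Since $D$ commutes with $u_\lambda$, (4) gives

$$\tau_ym_\lambda=x_G\tau_yu_\lambda D=x_Gu_{\alpha^0}h,$$

where $h$ depends only on the $\alpha^j$. Multiply on the left by $\tau_{w^0}\tau^{[1]}_{w^1}\cdots\tau^{[k]}_{w^k}$, and use the fact that the tensor factors of $P$ commute. ∎

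**Lemma 4.**

(a) *For an up-set $\Gamma\subseteq\Lambda_j$, the right ideal $H_j^\Gamma H$ has basis $\{m_{st}:\operatorname{ct}(s|_j)\in\Gamma\}$.*

(b) *For every word $w$ of length $N$, we have $z_wH\subseteq M_w:=\operatorname{span}\{m_{st}:s\trianglerighteq w\}$.*

*Proof.* (a) By Lemma 3, $m_{st}\in z_{s|_j}H$, so the listed elements lie in $H_j^\Gamma H$. By Lemma 2, this module is $R$-free of rank $\sum_{\mu\in\Gamma}(f^\mu)^2\ell^{N-j}N!/j!$. By (2), this is the number of listed elements. Apply Lemma 1.

(b) Let $\alpha=\operatorname{ct}(w|_j)$. Sorting the rows within each component gives a multipartition $\alpha^+\trianglerighteq\alpha$. A permutation $\sigma$ that moves the rows as blocks within their components satisfies $x_\alpha T_\sigma=T_\sigma x_{\alpha^+}$. The unit $T_\sigma$ commutes with $u_\alpha=u_{\alpha^+}$, so $m_\alpha\in H_j^{\trianglerighteq\alpha}$. By Lemma 3, $z_w\in H_j^{\trianglerighteq\alpha}H$. This holds for every $j$, and (a) gives

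$$M_w=\bigcap_jH_j^{\trianglerighteq\operatorname{ct}(w|_j)}H.\tag{5}$$

The claim follows. ∎

Part (b) is a form of [DJM, Proposition 3.18].

## 4. Two straightening laws

Fix $\mu\in\Lambda_n$ and a composition $\gamma=(\gamma_1,\dots,\gamma_p)$ of $N-n$, with zero parts allowed. Let $\operatorname{Mat}(\gamma)$ be the finite set of matrices $E=(E_{ai})_{a\in\mathcal A,\,1\le i\le p}$ over $\mathbb N$ with column sums $\gamma$.

Let $\lambda^i(E)$ be $\mu$ plus the first $i$ columns of $E$, and put $\lambda(E)=\lambda^p(E)$. Write $F\trianglerighteq E$ if $\lambda^i(F)\trianglerighteq\lambda^i(E)$ for all $i$. Equivalently,

$$\sum_{b\le a,\ j\le i}F_{bj}\ \ge\sum_{b\le a,\ j\le i}E_{bj}\qquad\text{for all }a,i.$$

This partial order is preserved by transposition.

Call $E$ **$\mu$-semistandard** if every $\lambda^i(E)$ is a multipartition and every $\lambda^i(E)/\lambda^{i-1}(E)$ is a horizontal strip in each component. Such matrices encode the fillings counted by $K_{\lambda/\mu,\gamma}$, with $E_{ai}$ the number of entries $i$ in row $a$.

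Let $W(E)$ be the set of words $v=v^1\cdots v^p$ such that $\operatorname{ct}(v^i)$ is the $i$-th column of $E$. If $E$ is $\mu$-semistandard, then $t^\mu v$ is standard for every $v\in W(E)$. Define

$$X_E=\sum_{v\in W(E)}\xi_v\in\mathcal H(\mathfrak S_{N-n}),\qquad Z_E=\sum_{v\in W(E)}z_{t^\mu v}\in Hm_{\lambda(E)}.$$

Let $\alpha$ be the sequence of row sums of $E$. Then $X_E$ is the sum of the $T_\sigma$ over those $\sigma$ that, for all $a$ and $i$, send exactly $E_{ai}$ elements of the $a$-th interval of $\alpha$ into the $i$-th interval of $\gamma$. These permutations form an $(\mathfrak S_\gamma,\mathfrak S_\alpha)$ double coset. Consequently

$$X_E\in x_\gamma\mathcal H(\mathfrak S_{N-n}),\qquad X_E^*=X_{E^{\top}}.\tag{6}$$

In the next lemma, $x_\gamma$ is placed on positions $n+1,\dots,N$. Part (a) is a variant of [DJM, Theorem 4.14].

**Lemma 5.** *Let $J=H_n^{\triangleright\mu}H$.*

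(a) *The elements $Z_F\tau_t^*$, with $F\in\operatorname{Mat}(\gamma)$ $\mu$-semistandard and $t\in\operatorname{Std}(\lambda(F))$, give a basis of $Y=(m_\mu x_\gamma H+J)/J$.*

(b) *For any $E\in\operatorname{Mat}(\gamma)$ and $h\in H$, the image of $Z_Eh$ lies in $Y$, and its expansion involves only $F\trianglerighteq E$.*

*Proof.* Let $A=\mathcal H(\mathfrak S_{N-n})$, placed on the last $N-n$ positions. Lemma 3 with $k=1$, together with (6), gives $Z_E\in m_\mu x_\gamma H$ for all $E$.

By Lemma 4(a), $H/J$ has as a basis those $m_{st}$ for which $\operatorname{ct}(s|_n)$ does not strictly dominate $\mu$. The elements

$$Z_F\tau_t^*=\sum_{v\in W(F)}m_{t^\mu v,\,t}$$

are sums over disjoint nonempty subsets of this basis.

Apply Lemma 2 to $H_n\otimes A$. By flatness,

$$Y\cong(S(\mu)\otimes x_\gamma A)\otimes_{H_n\otimes A}H.$$

So $Y$ is $R$-free, and its rank is the right side of (2). Lemma 1 and (2) prove (a).

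Suppose that $Z_F\tau_t^*$ occurs in the expansion of $Z_Eh$, and choose $v'\in W(F)$. Then $m_{t^\mu v',t}$ occurs in $Z_Eh$. By Lemma 4(b), $t^\mu v'\trianglerighteq t^\mu v$ for some $v\in W(E)$. Comparing the prefixes of lengths $n+\gamma_1+\dots+\gamma_i$ gives $F\trianglerighteq E$. ∎

Call a matrix $E$ **lattice** if

$$\sum_{b\le a}E_{b,i+1}\le\sum_{b<a}E_{bi}\qquad\text{for all }a,i.$$

For a semistandard filling, this says that reading the rows in order, each from right to left, gives a lattice word. It also says exactly that $E^\top$ is $\varnothing$-semistandard in level one.

**Lemma 6.** *Let $\nu\vdash d$ and $E\in\operatorname{Mat}(\nu)$. Modulo $\mathcal H(\mathfrak S_d)^{\triangleright\nu}$, the element $X_E$ is a linear combination of elements $X_F$, where $F\trianglerighteq E$ is lattice and has the same row and column sums as $E$.*

*Proof.* Apply Lemma 5 with $\ell=1$, $n=0$ and $N=d$ to $E^\top$, padded with zero rows. In this case $J=0$ and $Z_G=X_G$. By (6) we obtain

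$$X_E^*=\sum_{G,t}r_{G,t}X_G\tau_t^*,$$

where each $G$ is $\varnothing$-semistandard, $G\trianglerighteq E^\top$, and $G$ has the same column sums as $E^\top$.

In particular $\lambda(G)\trianglerighteq\nu$. The terms with $\lambda(G)\ne\nu$ lie in $\mathcal H(\mathfrak S_d)^{\triangleright\nu}$.

By (6), $X_E^*\in\mathcal H(\mathfrak S_d)x_\nu$. By cellularity, it is therefore a combination of the $m_{s,t^\nu}$ modulo that ideal. Hence $r_{G,t}=0$ whenever $\lambda(G)=\nu$ and $t\neq t^\nu$. Apply $*$ and put $F=G^\top$. ∎

## 5. The Littlewood–Richardson basis

Given $\pi=(\mu;\nu^1,\dots,\nu^k)$, let $\gamma$ be the concatenation of the $\nu^j$, so that $m_\pi=m_\mu x_\gamma$. Split each $E\in\operatorname{Mat}(\gamma)$ into column blocks $(E^1|\cdots|E^k)$, with $E^j\in\operatorname{Mat}(\nu^j)$. Lemma 3 gives

$$Z_E=m_\mu X^{[1]}_{E^1}\cdots X^{[k]}_{E^k}\,h,\tag{7}$$

where $h$ depends only on $\mu$ and the row sums of the blocks. In particular,

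$$Z_E\in m_\pi H\cap Hm_{\lambda(E)}.\tag{8}$$

Let $\operatorname{LR}(\pi,\lambda)$ be the set of $\mu$-semistandard $E\in\operatorname{Mat}(\gamma)$ such that $\lambda(E)=\lambda$ and every $E^j$ is lattice.

Place the components of $\lambda/\mu$ in disjoint rows and columns, from top right to bottom left. This gives a single skew shape. The classical Littlewood–Richardson rule [Mac, I.9], applied once for each block, shows that

$$|\operatorname{LR}(\pi,\lambda)|=c_\pi^\lambda.$$

For $\mathbf s\in\operatorname{Std}(\pi)$, $E\in\operatorname{LR}(\pi,\lambda)$ and $t\in\operatorname{Std}(\lambda)$, define

$$b(\mathbf s,E,t)=\tau_{\mathbf s}Z_E\tau_t^* .$$

We say that this element has *label* $(\pi,\lambda)$.

**Theorem 7.** *The elements $b(\mathbf s,E,t)$ form an $R$-basis of $H$. For up-sets $\Gamma\subseteq\Pi$ and $\Omega\subseteq\Lambda_N$, those with $\pi\in\Gamma$ span $P^\Gamma H$, and those with $\lambda\in\Omega$ span $H^\Omega$. Moreover,*

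$$S(\pi)\otimes_PH\cong(m_\pi H+P^{\triangleright\pi}H)/P^{\triangleright\pi}H,$$

*and the images of the elements $b(\mathbf t^\pi,E,t)=Z_E\tau_t^*$ form a basis of this module.*

*Proof.* **Step 1: the induced module as a quotient.** Fix $\pi$. By Lemma 2, $m_\pi H\cong m_\pi P\otimes_PH$. Let $K_\pi$ be the kernel of the natural surjection $m_\pi H\to S(\pi)\otimes_PH$.

Suppose that the up-set $\Gamma$ contains every $\pi'\triangleright\pi$ but does not contain $\pi$. Then $S(\pi)$ is the image of $m_\pi P$ in $P/P^\Gamma$. By flatness,

$$K_\pi=m_\pi H\cap P^\Gamma H.$$

Taking the smallest such $\Gamma$ gives $K_\pi\subseteq P^{\triangleright\pi}H$ and the isomorphism in the theorem.

Now take $\Gamma=\{\pi':\pi\text{ does not dominate }\pi'\}$. This shows that $K_\pi$ contains every element of $m_\pi H$ that lies in $H_n^{\triangleright\mu}H$ or in some $A_j^{\triangleright\nu^j}H$.

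**Step 2: straightening.** Put

$$U=K_\pi+\operatorname{span}\{Z_E\tau_t^*:\lambda\in\Lambda_N,\ E\in\operatorname{LR}(\pi,\lambda),\ t\in\operatorname{Std}(\lambda)\}.$$

We prove that $Z_EH\subseteq U$ for every $E\in\operatorname{Mat}(\gamma)$. Since the poset is finite, we may assume this for all $F\triangleright E$.

Suppose first that some block $E^j$ is not lattice. Apply Lemma 6 to that factor of (7). It replaces $E^j$ by blocks $F^j\triangleright E^j$ with the same row sums. Such a replacement leaves $h$ unchanged and produces a matrix $F\triangleright E$. The error term lies in $A_j^{\triangleright\nu^j}H$, and it lies in $m_\pi H$ by (8). By Step 1,

$$Z_E\in K_\pi+\sum_{F\triangleright E}RZ_F .$$

Hence $Z_EH\subseteq U$.

Suppose instead that every block is lattice. By Lemma 5(b) and Step 1, each element of $Z_EH$ is, modulo $K_\pi$, a combination of elements $Z_F\tau_t^*$ with $F\trianglerighteq E$ and $F$ $\mu$-semistandard. The terms with $F\triangleright E$ lie in $U$ by induction. A term with $F=E$ occurs only if $E$ is $\mu$-semistandard. In that case $E\in\operatorname{LR}(\pi,\lambda(E))$, so the term lies in $U$ by definition.

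This completes the induction. Lemma 5(a) and Step 1 now give $m_\pi H=U$.

**Step 3: counting.** We have

$$P^{\trianglerighteq\pi}H=P^{\triangleright\pi}H+\sum_{\mathbf s\in\operatorname{Std}(\pi)}\tau_{\mathbf s}m_\pi H .$$

By Step 2 and induction on $\Pi$, the elements $b(\mathbf s,E,t)$ with $\pi\in\Gamma$ span $P^\Gamma H$. In particular, all of them together span $H$.

By (3), exactly $(f^\lambda)^2$ of them have second label $\lambda$. Their total number is therefore the rank of $H$, so they form a basis.

By (8), those with $\lambda\in\Omega$ lie in $H^\Omega$, and by Lemma 1 they span it. Finally, the elements $b(\mathbf t^\pi,E,t)$ span the induced module by Step 2, and they are linearly independent modulo $P^{\triangleright\pi}H$. ∎

### Proof of Theorem A

Let $h\in H$ and $g\in P$. The cell modules have structure constants defined by

$$m_\lambda\tau_t^*h\equiv\sum_{t'}r_{t'}m_\lambda\tau_{t'}^*\pmod{H^{\triangleright\lambda}},\qquad g\tau_{\mathbf s}m_\pi\equiv\sum_{\mathbf s'}r_{\mathbf s'}\tau_{\mathbf s'}m_\pi\pmod{P^{\triangleright\pi}}.$$

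The two factorisations in (8) give

$$b(\mathbf s,E,t)\,h-\sum_{t'}r_{t'}\,b(\mathbf s,E,t')\ \in\ P^{\trianglerighteq\pi}H\cap H^{\triangleright\lambda},\tag{9}$$

$$g\,b(\mathbf s,E,t)-\sum_{\mathbf s'}r_{\mathbf s'}\,b(\mathbf s',E,t)\ \in\ P^{\triangleright\pi}H\cap H^{\trianglerighteq\lambda}.\tag{10}$$

By Theorem 7, both right sides are spanned by basis elements with labels strictly above $(\pi,\lambda)$ in the product order. Any linear extension of that order therefore gives the filtration in part 3, with one direct summand of the layer for each $E$.

For part 1, let $I_j$ be the span of the images of the $b(\mathbf t^\pi,E,t)$ with $\lambda(E)\in\Omega_j:=\{\lambda_1,\dots,\lambda_j\}$. By Theorem 7, this is the intersection of the induced module with the image of $H^{\Omega_j}$ in $H/P^{\triangleright\pi}H$. So it is a submodule. By (9), $I_j/I_{j-1}$ is a direct sum of copies of $S(\lambda_j)$ indexed by $\operatorname{LR}(\pi,\lambda_j)$.

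For part 2, the images of the $f^\lambda$ elements $b(\mathbf s,E,t^\lambda)$ lie in

$$S^L(\lambda)=(Hm_\lambda+H^{\triangleright\lambda})/H^{\triangleright\lambda}.$$

By Theorem 7 and Lemma 1, they form a basis of it. Those with $\pi\in\Gamma_j:=\{\pi_1,\dots,\pi_j\}$ span its intersection with the image of $P^{\Gamma_j}H$, which is a left $P$-submodule. By (10), the successive quotients are $S^L(\pi_j)^{\oplus c^\lambda_{\pi_j}}$. Apply $*$. ∎

Both functors are exact, so we obtain the following.

**Corollary 8.** *Parabolic induction and restriction preserve the class of modules with a Specht filtration.*

## 6. Graded induction by several nodes

Let $\mathscr R_N$ be the cyclotomic KLR algebra of type $A_\infty$ or $A^{(1)}_{e-1}$, $e\ge2$, for a fixed multicharge of level $\ell$. Let $\mathscr K_d$ be the KLR algebra on $d$ strands without the cyclotomic relation. For $N=n+d$, juxtaposition gives a graded homomorphism $\mathscr R_n\otimes\mathscr K_d\to\mathscr R_N$. We use three known results.

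**(G1)** [HM1, Li] Over $\mathbb Z$, and hence over any $R$, the algebra $\mathscr R_N$ has a graded cellular basis $\psi_{st}=\psi_s\,e(\mathbf i^\lambda)y_\lambda\,\psi_t^*$, of degree $\deg s+\deg t$. Here $\psi_s$ is the product of the generators $\psi_r$ along a reduced expression of $\sigma_s$. The $j$-th residue in $\mathbf i^\lambda$, and the exponent of $y_j$ in the monomial $y_\lambda$, depend only on $t^\lambda|_j$. The cell modules are the graded Specht modules $S^\lambda$.

**(G2)** [BK, HM1] Over $\mathbb C$, and for suitable parameters, there are isomorphisms $\mathscr R_j\cong H_j$ compatible with the inclusions. Under them, the $\psi_{st}$ with shapes in an up-set $\Gamma$ span $H_j^\Gamma$.

**(G3)** [KK] $\mathscr R_N$ is a projective left $\mathscr R_n$-module. Over $\mathbb Z$ this follows from the statement over all fields, since both algebras are free of finite rank.

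**Theorem B.** *Let $R$ be any commutative ring and $\mu\in\Lambda_n$. The graded $(\mathscr K_d,\mathscr R_N)$-bimodule $S^\mu\otimes_{\mathscr R_n}\mathscr R_N$ has a filtration with layers*

$$V^{\lambda/\mu}\otimes_RS^\lambda\qquad(\lambda\in\Lambda_N,\ \lambda\supseteq\mu),$$

*with more dominant $\lambda$ occurring lower. Here $V^{\lambda/\mu}$ is, up to shift, a $\mathscr K_d$-subquotient of the left cell module of shape $\lambda$. It has a basis indexed by the $s\in\operatorname{Std}(\lambda)$ with $s|_n=t^\mu$, in degrees $\deg s-\deg t^\mu$.*

*Proof.* First work over $\mathbb C$. We claim that $\psi_{st}\in M_s$. This triangularity is due to Hu and Mathas [HM2, §3]; we give a short proof.

By (5), (G1) and (G2), $M_s$ is a right ideal and $e(\mathbf i^\lambda)y_\lambda\in M_{t^\lambda}$. It therefore suffices to show that $\psi_rM_w\subseteq M_{w'}$ when $w'$ arises from $w$ by swapping $w_r<w_{r+1}$.

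For $j\ne r$, the element $\psi_r$ either lies in $H_j$ or commutes with it. So it preserves the $j$-th term of (5), and this term is the same for $w$ and $w'$.

For $j=r$, let $\#_v(j,a)$ count the letters $\le a$ in $v|_j$. Every word $v$ satisfies

$$\#_v(r,a)\ge\max\{\#_v(r-1,a),\ \#_v(r+1,a)-1\}.$$

Equality holds for $v=w'$, because $w'_r>w'_{r+1}$. So in the definition of $v\trianglerighteq w'$, the condition at $r$ follows from those at $r\pm1$. With Lemma 4(a), this proves the claim.

Comparing dimensions, we obtain for every up-set $\Sigma$ of standard words

$$\operatorname{span}_{\mathbb C}\{\psi_{st}:s\in\Sigma\}=\operatorname{span}_{\mathbb C}\{m_{st}:s\in\Sigma\}.\tag{11}$$

Consider the right ideals $\mathfrak b=\mathscr R_n^{\triangleright\mu}$ and $\mathfrak a=\mathfrak b+\psi_{t^\mu t^\mu}\mathscr R_n$. The quotient $\mathfrak a/\mathfrak b$ is $S^\mu$ with degrees raised by $\deg t^\mu$. Define the up-sets

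$$\Sigma'=\{s:\operatorname{ct}(s|_n)\triangleright\mu\},\qquad\Sigma=\Sigma'\cup\{s:s|_n=t^\mu\}.$$

Over $\mathbb C$, equation (11) in rank $n$ gives $\mathfrak a=H_n^{\triangleright\mu}+m_\mu H_n$. Lemma 4(a), Lemma 5(a) with $\gamma=(1^d)$, and (11) then give

$$\mathfrak a\mathscr R_N=\operatorname{span}\{\psi_{st}:s\in\Sigma\},\qquad\mathfrak b\mathscr R_N=\operatorname{span}\{\psi_{st}:s\in\Sigma'\}.\tag{12}$$

Now work over $\mathbb Z$. By (G1) and (G3), the quotient $\mathscr R_N/\mathfrak a\mathscr R_N=(\mathscr R_n/\mathfrak a)\otimes_{\mathscr R_n}\mathscr R_N$ is torsion-free, and likewise for $\mathfrak b$. So the two sides of each equality in (12) are saturated sublattices with the same complex span. Hence (12) holds over $\mathbb Z$.

By (G3), the induced module is $\mathfrak a\mathscr R_N/\mathfrak b\mathscr R_N$ with degrees lowered by $\deg t^\mu$. By (12), it has basis $\{\psi_{st}:s|_n=t^\mu\}$. The algebra $\mathscr K_d$ commutes with $\mathscr R_n$ and acts on this quotient by left multiplication.

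Filter the basis by shape. By cellularity, within each layer left multiplication changes only $s$, independently of $t$, and right multiplication acts on $t$ as in $S^\lambda$. This gives the stated layers. They are free over $\mathbb Z$, so the filtration survives base change to $R$. ∎

For any homogeneous idempotent $\varepsilon\in\mathscr K_d$, it follows that $S^\mu\otimes_{\mathscr R_n}\varepsilon\mathscr R_N$ has a graded filtration with layers $\varepsilon V^{\lambda/\mu}\otimes_RS^\lambda$. The case $d=1$, $\varepsilon=e(i)$ is the main theorem of [HM2].

## 7. Cyclotomic $q$-Schur algebras

In this section $\delta=0$. Let $\mathscr S=\operatorname{End}_H(\bigoplus_\eta m_\eta H)$, where $\eta$ runs over the multicompositions of $N$ on $\mathcal A$.

We recall the following from [DJM, §§4–6]. For any multicomposition $\beta$, the semistandard $\lambda$-tableaux $\mathsf S$ of type $\beta$ correspond to pairwise disjoint nonempty subsets of $\operatorname{Std}(\lambda)$, and $\sum_{s\in\mathsf S}m_{st}\in m_\beta H$. Evaluation at $m_\eta$ identifies $\operatorname{Hom}_H(m_\eta H,m_\beta H)$ with $m_\beta H\cap Hm_\eta$. This module has basis

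$$m_{\mathsf{ST}}=\sum_{s\in\mathsf S,\ t\in\mathsf T}m_{st},$$

where $\mathsf S$ and $\mathsf T$ are semistandard of the same shape and of types $\beta$ and $\eta$. These elements give a cellular basis of $\mathscr S$. Its left and right cell modules are the Weyl modules $\Delta^L(\lambda)$ and $\Delta(\lambda)$. Over a field, $\mathscr S$ is quasi-hereditary with these standard modules.

Now let $\beta=(\beta^0;\gamma^1,\dots,\gamma^k)$ run over the tuples in which $\beta^0$ is a multicomposition of $n$ on $\mathcal A$, and $\gamma^j$ is a composition of $d_j$ into $d_j$ nonnegative parts. Put $m_\beta=m_{\beta^0}\prod_jx^{[j]}_{\gamma^j}$. Then $m_\beta=m_{\hat\beta}$, where $\hat\beta$ is obtained by appending the $\gamma^j$ to the last component of $\beta^0$.

Let $\mathscr S_P$ be the tensor product of the Schur algebras of $H_n,A_1,\dots,A_k$. It acts on $\bigoplus_\beta m_\beta P$, and hence on $\bigoplus_\beta m_\beta H$. Parabolic induction and restriction are defined by tensoring with the $(\mathscr S_P,\mathscr S)$-bimodule

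$$\mathscr B=\operatorname{Hom}_H\Big(\bigoplus_\eta m_\eta H,\ \bigoplus_\beta m_\beta H\Big).$$

**Theorem C.** *Over any $R$, the bimodule $\mathscr B$ has a filtration with layers $(\Delta^L(\pi)\otimes_R\Delta(\lambda))^{\oplus c^\lambda_\pi}$, one for each pair $(\pi,\lambda)$. If $R$ is a field, then $\Delta(\pi)\otimes_{\mathscr S_P}\mathscr B$ and $\mathscr B\otimes_{\mathscr S}\Delta^L(\lambda)$ have Weyl filtrations with multiplicities $c_\pi^\lambda$.*

*Proof.* Fix $\beta$ and $\eta$. Let $\mathbf S$ be a tuple of semistandard tableaux of shape $\pi$ and type $\beta$. Let $E\in\operatorname{LR}(\pi,\lambda)$, and let $\mathsf T$ be semistandard of shape $\lambda$ and type $\eta$. Put

$$b(\mathbf S,E,\mathsf T)=\sum_{\mathbf s\in\mathbf S,\ t\in\mathsf T}b(\mathbf s,E,t).$$

By (8),

$$b(\mathbf S,E,\mathsf T)=\Big(\sum_{\mathbf s\in\mathbf S}\tau_{\mathbf s}m_\pi\Big)h_1=h_2\Big(\sum_{t\in\mathsf T}m_\lambda\tau_t^*\Big),\tag{13}$$

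with $h_1$ independent of $\mathbf S$ and $h_2$ independent of $\mathsf T$. So this element lies in $m_\beta H\cap Hm_\eta$.

A semistandard $\lambda$-tableau of type $\hat\beta$ consists of a semistandard $\mu$-tableau of type $\beta^0$, for some $\mu$, together with a semistandard filling of $\lambda/\mu$ of weight $(\gamma^1,\dots,\gamma^k)$. The number of such fillings is $\sum_{\nu^1,\dots,\nu^k}c_\pi^\lambda\prod_jK_{\nu^j,\gamma^j}$.

Hence the number of elements $b(\mathbf S,E,\mathsf T)$ equals the rank of $m_\beta H\cap Hm_\eta$. They are sums over disjoint subsets of the basis in Theorem 7, so they form a basis by Lemma 1.

The algebra $\mathscr S_P$ acts on the first bracket in (13) as on the basis of $\Delta^L(\pi)$, modulo $P^{\triangleright\pi}$. The algebra $\mathscr S$ acts on the second bracket as on the basis of $\Delta(\lambda)$, modulo $H^{\triangleright\lambda}$. The resulting error terms lie in the right sides of (10) and (9) respectively. They therefore involve only labels strictly above $(\pi,\lambda)$. This gives the bimodule filtration.

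Over a field, quasi-heredity implies that $\operatorname{Tor}_i^{\mathscr S_P}(\Delta(\pi),\Delta^L(\pi'))$ is $R$ when $i=0$ and $\pi=\pi'$, and is zero otherwise. The same holds for $\mathscr S$. Tensoring the bimodule filtration with $\Delta(\pi)$, or with $\Delta^L(\lambda)$, gives the two Weyl filtrations. ∎
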